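\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ht}{ht}
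\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Symbolic power containments]{Symbolic power containments for Du Bois quotients and in singular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an ideal of finite projective dimension and big height $h$ in a finitely generated $\CC$-algebra $R$. We prove Harbourne's containment $Q^{(hn-h+1)}\subseteq Q^n$ for all $n$ whenever $R/Q$ is Du Bois, with no assumption on $R$, and we obtain sharper containments when $R/Q$ has rational singularities. These results are new even for polynomial rings. In prime characteristic, we weaken the Gorenstein hypothesis in the corresponding theorem of Grifo, Ma, and Schwede. We also answer their question on ideals of infinite projective dimension: the $(n-1)$-st power of the Jacobian ideal repairs both of their containments, and this exponent is optimal.
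\end{abstract}

\maketitle

\section{Introduction}

For a radical ideal $Q$ in a Noetherian ring $R$, the symbolic power $Q^{(n)}$ is the set of elements that lie in $Q^nR_P$ for every minimal prime $P$ of $Q$. The containment problem is to decide which symbolic powers lie in a given ordinary power. Let $h$ be the \emph{big height} of $Q$, the largest height of one of its minimal primes. If $R$ is regular, then $Q^{(hn)}\subseteq Q^n$ for all $n$ \cite{ELS,HH,MS,Mur}. Harbourne proposed the refinement
\begin{equation}\label{eq.Harbourne}
Q^{(hn-h+1)}\subseteq Q^n .
\end{equation}
It can fail for $n=2$ \cite{DST}, although Bisui, H\`a, and Mahato \cite{BHM} recently proved that in a regular ring it holds for $n\gg0$, depending on $Q$.

To obtain \eqref{eq.Harbourne} for every $n$, one restricts the singularities of $R/Q$. For $R$ regular of characteristic $p$, Grifo and Huneke \cite{GH} proved \eqref{eq.Harbourne} when $R/Q$ is $F$-pure. When $R/Q$ is strongly $F$-regular and $h\geq2$, they proved
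\begin{equation}\label{eq.strong}
Q^{((h-1)(n-1)+1)}\subseteq Q^n .
\end{equation}
Grifo, Ma, and Schwede \cite[Theorem 3.11]{GMS} extended both results to ideals of finite projective dimension in $F$-finite Gorenstein rings. Their proof lifts Frobenius splittings from $R/Q$ to $R$, and such lifts need not exist if $R$ is not Gorenstein \cite[Remark 3.7]{GMS}. In characteristic zero these theorems apply through reduction modulo $p$, so that \eqref{eq.Harbourne} requires $R/Q$ to have dense $F$-pure type \cite[Theorem 5.3]{GH}.

Our first theorem works directly in characteristic zero. It weakens the hypotheses on $R/Q$, and for \eqref{eq.Harbourne} it removes the hypothesis on $R$.

\begin{theoremx}[Theorems \ref{thm.DB} and \ref{thm.rational}]\label{A}
Let $R$ be a finitely generated $\CC$-algebra, and let $Q\subseteq R$ be an ideal of finite projective dimension and big height $h$.
\begin{enumerate}
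\item If $R/Q$ is Du Bois, then $Q^{(hn-h+1)}\subseteq Q^n$ for all $n\geq1$.
\item If $R/Q$ has rational singularities and $h\geq2$, then $Q^{(hn-h)}\subseteq Q^n$ for all $n\geq2$.
\item If in \textup{(2)} the ring $R$ is Gorenstein, then $Q^{((h-1)(n-1)+1)}\subseteq Q^n$ for all $n\geq1$.
\end{enumerate}
\end{theoremx}

The exponent in (1) is optimal for every $h$ and $n$. Rings of dense $F$-pure type are Du Bois \cite{Sch}, and so are all semi-log canonical singularities \cite[Chapter 6]{Kol}. The Du Bois class is much larger than either. For instance, it contains the cone over any smooth projective variety in a sufficiently positive embedding (Example \ref{ex.cones}).

The proof extracts a root of an element of $Q^{(hn-h+1)}$ and factors it in the Du Bois complex of the resulting cyclic cover. The strategy of killing an element in a derived tensor product and then applying a splitting comes from the Brian\c{c}on--Skoda theorem of Ma, McDonald, R.G., and Schwede \cite{MMRS}. In place of a lifting lemma we use the following result. For $Q$ generated by a nonzerodivisor it is due to Kov\'acs--Schwede \cite{KS} and Elkik \cite{Elk}.

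\begin{theoremx}[Theorem \ref{thm.ascent}]
Let $R$ be a finitely generated $\CC$-algebra and $Q$ an ideal of finite projective dimension. If $R/Q$ is Du Bois, or has rational singularities, then the same holds for $R$ in a neighborhood of $V(Q)$.
\end{theoremx}

The analogous statement is false for $F$-purity \cite{Sin}, and in characteristic $p$ we do not remove the Gorenstein hypothesis entirely. We weaken it in two ways.

\begin{theoremx}[Theorem \ref{thm.charp}]\label{C}
Let $R$ be an $F$-finite ring of characteristic $p$, and let $Q$ be an ideal of finite projective dimension and big height $h$ with $R/Q$ $F$-pure.
\begin{enumerate}
\item If $R$ is Cohen--Macaulay with canonical module $\omega$, then $Q^{(hn-h+1)}\omega\subseteq Q^n\omega$ for all $n\geq1$.
\item If $R$ is normal and $\mathbb{Q}$-Gorenstein of index prime to $p$, and $R/Q$ is normal, then \eqref{eq.Harbourne} holds for all $n\geq1$. If moreover $R/Q$ is strongly $F$-regular and $h\geq2$, then so does \eqref{eq.strong}.
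\end{enumerate}
\end{theoremx}

For ideals of infinite projective dimension, both containments have to be corrected by a power of the Jacobian ideal $J$, as in work of Hochster--Huneke \cite{HH} and Takagi \cite{Tak}. By \cite[Theorem 4.6]{GMS}, the factor $J^n$ suffices for \eqref{eq.Harbourne}. The factor $J^{2n-2}$ suffices for \eqref{eq.strong}, provided that $h$ bounds the number of generators of $Q$ at its minimal primes. In \cite[Question 6.2]{GMS} it is asked whether $J^{2n-2}$ can be replaced by $J^n$. We prove more.

\begin{theoremx}[Theorem \ref{thm.Jacobian}]\label{D}
Let $R$ be a reduced equidimensional algebra of finite type over an $F$-finite field of characteristic $p$, with Jacobian ideal $J$. Let $Q$ be an ideal of big height at most $h$.
\begin{enumerate}
\item If $R/Q$ is $F$-pure, then $J^{n-1}Q^{(hn-h+1)}\subseteq Q^n$ for all $n\geq1$.
\item If $R/Q$ is strongly $F$-regular and $h\geq2$, then $J^{n-1}Q^{((h-1)(n-1)+1)}\subseteq Q^n$ for all $n\geq1$.
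\end{enumerate}
In neither statement can $J^{n-1}$ be replaced by $J^{n-2}$.
\end{theoremx}

Section 5 contains the examples that show sharpness, and records what remains open. All rings are commutative and Noetherian, and $h$ is always a positive integer.

\section{Preliminaries}

For a complex $C$ of $R$-modules and a prime $P$, we write $H^i_P(C)$ for the local cohomology of $C_P$ at $PR_P$. If $Q$ is radical and $\pd(R/Q)<\infty$, then $R_P$ is regular for every minimal prime $P$ of $Q$, because its residue field has finite projective dimension.

For a finitely generated $\CC$-algebra $R$, put $\DB_R=\RG(\Spec R,\DB^0_{\Spec R})\in D^b_{\mathrm{coh}}(R)$, where $\DB^0$ is the zeroth Du Bois complex. The ring $R$ is \emph{Du Bois} if the natural map $R\to\DB_R$ is an isomorphism. This is an open condition, it forces $R$ to be reduced, and it holds for rational singularities \cite[Chapter 6]{Kol}. We use the following facts.

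\begin{enumerate}
\item[(F1)] The complex $\DB_R$ is the cohomology of the structure sheaf in the h-topology \cite{HJ}. In particular it is functorial in $R$, it depends only on $R_{\mathrm{red}}$, and it has a product $\DB_R\Lt_R\DB_R\to\DB_R$ extending that of $R$.
\item[(F2)] If a finite group $G$ acts on $S$, then $\DB_{S^G}\to\DB_S$ is an isomorphism onto the $G$-invariant summand \cite[Th\'eor\`eme 5.12]{DB}.
\item[(F3)] Let $Y\to\Spec R$ be a resolution that is an isomorphism outside a closed set $\Sigma$, and suppose that the reduced preimage $E$ of $\Sigma$ is a simple normal crossing divisor. Then $\RG(Y,\cO_Y(-E))$ is the fiber of the restriction map $\DB_R\to\RG(\Sigma,\DB^0_\Sigma)$ \cite[\S4]{DB}.
\item[(F4)] The map $H^i_P(R)\to H^i_P(\DB_R)$ is surjective for all $i$ and $P$, even if $R$ is not reduced. This is the local dual of \cite[Theorem 3.3]{KS} and \cite[Lemma 3.2]{MSS}.
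\item[(F5)] If $R$ has rational singularities and $W\to\Spec R$ is proper and surjective, then $R\to\RG(W,\cO_W)$ splits in $D(R)$ \cite{Kov}, \cite[Theorem 2.12]{Bha}.
\end{enumerate}

In characteristic $p$, the ideals $Q$ and $Q^{[q]}$ have the same associated primes when $Q$ has finite projective dimension. The next lemma plays the same role in characteristic zero.

\begin{lemma}\label{lem.Ass}
Let $M$ be a finitely generated $R$-module of finite projective dimension. Let $C\in D^b_{\mathrm{coh}}(R)$ satisfy $H^i_P(C)=0$ for all primes $P$ and all $i<\depth R_P$. Then $\Ass H^0(M\Lt_RC)\subseteq\Ass M$.
\end{lemma}

\begin{proof}
Put $B=M\Lt_RC$. Local cohomology commutes with $M\Lt_R-$, so for $P$ in the support of $M$ we have $H^i_P(B)=0$ whenever
\[
i<\depth R_P-\pd M_P=\depth M_P.
\]
Let $i$ be least with $H^i(B)\neq0$, and let $P\in\Ass H^i(B)$. Then $H^i_P(B)=H^0_P(H^i(B))\neq0$, so $i\geq\depth M_P\geq0$. Thus either $H^0(B)=0$, or $i=0$ and each $P\in\Ass H^0(B)$ has $\depth M_P=0$.
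\end{proof}

The following is the usual Skoda complex argument; compare \cite[\S2]{MMRS}.

\begin{lemma}\label{lem.Skoda}
Let $y_1,\dots,y_r$ be functions on a scheme $Y$ that generate an invertible ideal $\cO_Y(-F)$, and let $K$ be their Koszul complex on $Y$. For $h\geq r$, the composition $\cO_Y(-hF)\to\cO_Y\to K$ is zero in $D(Y)$.
\end{lemma}

\begin{proof}
It factors through the subcomplex with terms $\bigwedge^i\cO_Y^{r}\otimes\cO_Y(-(h-i)F)$. This is a twist of the Koszul complex of the surjection $\cO_Y^r\to\cO_Y(-F)$, so it is exact.
\end{proof}

We will also need some numerical estimates from \cite{HH,GH,GMS}.

\begin{lemma}\label{lem.numerics}
Let $R$ have characteristic $p$, let $m\geq1$ and $q=p^e>m$, and put $t=(m+h-1)q-h+1$. Let $Q$ be a radical ideal.
\begin{enumerate}
\item If an ideal $I$ is generated by $h$ elements, then $I^t\subseteq(I^m)^{[q]}$.
\item If $x\in Q^{(m+h)}$, then $x^q\in QQ^{(t)}$.
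\item If $h\geq2$ and $x\in Q^{(m+h-1)}$, then there is $d$, independent of $q$ and in no minimal prime of $Q$, such that $dx^q\in QQ^{(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the pigeonhole principle, since $t=(m-1)q+h(q-1)+1$. For (2), write $x^q=x\cdot x^{q-1}$ and note that $(m+h)(q-1)\geq t$. For (3), choose $d$ with $dx\in Q^{m+h-1}$. Then $dx^q\in Q\cdot Q^{m+h-2}x^{q-1}\subseteq QQ^{((m+h-1)q-1)}$, and $(m+h-1)q-1\geq t$.
\end{proof}

\section{Ideals of finite projective dimension}

In this section $Q\subseteq R$ is a proper ideal of finite projective dimension, $D=R/Q$, and derived tensor products are taken over $R$.

\subsection{Passing from the quotient to the ambient ring}

\begin{lemma}\label{lem.ascent}
Let $(R,\m)$ be local, and let $R\to C$ be a map in $D^b_{\mathrm{coh}}(R)$ such that $H^i_\m(R)\to H^i_\m(C)$ is surjective for all $i$. If the quotient map $R\to D$ factors through $R\to C$, then $R\to C$ is an isomorphism.
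\end{lemma}

\begin{proof}
Let $N$ be the fiber of $R\to C$. The composition $N\to R\to D$ is zero. Tensoring with $D$ and composing with the multiplication $D\Lt D\to D$, we find that
\begin{equation}\label{eq.null}
D\Lt N\to D\Lt R\quad\text{is zero.}
\end{equation}
Suppose $N\neq0$. Let $j$ be least with $H^j_\m(N)\neq0$, and put $s=\pd D$. By hypothesis $H^j_\m(N)\to H^j_\m(R)$ is injective.

If a complex $B$ has no cohomology below degree $j$, then $H^{j-s}(D\Lt B)=\Tor_s(D,H^j(B))$. Applying $H^{j-s}(D\Lt-)$ to the composition $\RG_\m(N)\to\RG_\m(R)\to\tau^{\geq j}\RG_\m(R)$ therefore gives the natural map
\[
\Tor_s(D,H^j_\m(N))\to\Tor_s(D,H^j_\m(R)).
\]
The functor $\Tor_s(D,-)$ is left exact, so this map is injective. Its source is nonzero, since $H^j_\m(N)$ contains a copy of $R/\m$ and $\Tor_s(D,R/\m)\neq0$. This contradicts \eqref{eq.null}.
\end{proof}

\begin{thm}\label{thm.ascent}
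Let $R$ be a finitely generated $\CC$-algebra. If $D$ is Du Bois, or has rational singularities, then the same holds for $R$ in a neighborhood of $V(Q)$.
\end{thm}

\begin{proof}
Fix a maximal ideal $\m\supseteq Q$. If $D$ is Du Bois, then $R\to D$ factors as $R\to\DB_R\to\DB_D=D$. By (F4) and Lemma \ref{lem.ascent}, the map $R\to\DB_R$ is an isomorphism at $\m$.

Suppose that $D$ has rational singularities. Then $R_\m$ is Du Bois, hence reduced. Since $D_\m$ is Cohen--Macaulay, the intersection theorem \cite{PS} gives $\dim R_\m\leq\pd D_\m+\dim D_\m=\depth R_\m$. Shrinking $X=\Spec R$ around $\m$, we may assume that it is reduced, Cohen--Macaulay, and equidimensional.

Let $\pi\colon Y\to X$ be a resolution and put $C=\RG(Y,\cO_Y)$. By Grauert--Riemenschneider vanishing, $\mathbf{R}\pi_*\omega_Y=\pi_*\omega_Y\subseteq\omega_X$. By duality, $R\to C$ is surjective on local cohomology. For $W=\pi^{-1}(V(Q))$, fact (F5) factors the quotient map as $R\to C\to\RG(W,\cO_W)\to D$. By Lemma \ref{lem.ascent}, the map $R\to C$ is an isomorphism at $\m$.
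\end{proof}

\subsection{Applications to symbolic powers}

Write $Q^{\Lt j}$ for the $j$-fold derived tensor power of $Q$. The image of $H^0(Q^{\Lt j})$ in $R$ is $Q^j$. This gives the following criterion.

\begin{lemma}\label{lem.criterion}
Let $\psi\colon C\to Q$ be a map in $D(R)$. If $\alpha\in H^0(C)$ lifts to $H^0(Q^{\Lt(n-1)}\Lt C)$, then $\psi(\alpha)\in Q^n$.
\end{lemma}

\begin{proof}
Applying $1\otimes\psi$ to a lift of $\alpha$ gives an element of $H^0(Q^{\Lt n})$ that maps to $\psi(\alpha)$.
\end{proof}

\begin{thm}\label{thm.DB}
Let $R$ be a finitely generated $\CC$-algebra, and let $Q$ have big height at most $h$. If $D$ is Du Bois, then $Q^{(hn-h+1)}\subseteq Q^n$ for all $n\geq1$.
\end{thm}

\begin{proof}
The statement is local along $V(Q)$, so by Theorem \ref{thm.ascent} we may assume that $R$ is Du Bois. Let $n\geq2$, and put
\[
N=h(n-1)+1,\qquad m=(h+1)(n-1)+1,
\]
so that $(h+1)N=hm+1$. Fix $x\in Q^{(N)}$ and let $S=R[u]/(u^m-x)$.

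\emph{Step 1: there is a map $\psi\colon\DB_S\to Q$ in $D(R)$ with $\psi(u^{m-1})=x$.}
The group $\mu_m$ acts on $S$ by scaling $u$, with invariant ring $R$. By (F2), averaging gives a retraction $\varphi\colon\DB_S\to\DB_R=R$. The ring map $S\to D$ sending $u$ to $0$ induces an $S$-linear map $\rho\colon\DB_S\to\DB_D=D$. Since $\rho$ is $\mu_m$-invariant, it is the composition of $\varphi$ with $R\to D$. Since $u$ kills $D$, we have $\rho\circ u=0$. Therefore $\varphi\circ u$ factors through a map $\psi\colon\DB_S\to Q$, and $\psi(u^{m-1})=\varphi(x)=x$.

\emph{Step 2: the image of $u^{h+1}$ in $H^0(D\Lt\DB_S)$ is zero.}
The ring $S$ is finite and free over $R$. Thus (F4), applied to $S$, shows that $H^i_P(\DB_S)=0$ for $i<\depth R_P$ and all $P\in\Spec R$. By Lemma \ref{lem.Ass}, it is enough to prove the claim at a minimal prime $P$ of $Q$. Passing to a neighborhood of $P$, we may assume that $R$ is a smooth domain, that $Q$ is generated by a regular sequence of length at most $h$, and that $x\in Q^N$.

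If $x=0$, then $u$ is nilpotent and already vanishes in $H^0(\DB_S)$. Otherwise $S$ is reduced, and it is smooth outside $\Sigma=V(u)$, a set which contains $V(QS)$. Choose a log resolution $Y\to\Spec S$ of the ideal $uQS$ that is an isomorphism outside $\Sigma$. Write $Q\cO_Y=\cO_Y(-F)$ and $E=\Div_Y(u)_{\mathrm{red}}$.

We have $m\Div_Y(u)\geq NF$ and $(h+1)N>hm$. Hence every component of $E$ has positive coefficient in $(h+1)\Div_Y(u)-hF$. In other words,
\[
u^{h+1}\in\Gamma(Y,\cO_Y(-hF-E)).
\]
The Koszul complex on the generators of $Q$ resolves $D$. By Lemma \ref{lem.Skoda}, twisted by $\cO_Y(-E)$, and the projection formula, $u^{h+1}$ maps to zero in $H^0\bigl(D\Lt\RG(Y,\cO_Y(-E))\bigr)$. The map $\RG(Y,\cO_Y(-E))\to\DB_S$ of (F3) sends $u^{h+1}$ to $u^{h+1}$, which proves the claim.

\emph{Step 3.}
By Step 2, $u^{h+1}$ lifts to some $\sigma\in H^0(Q\Lt\DB_S)$. Using the product on $\DB_S$, we obtain an element $\sigma^{n-1}\in H^0(Q^{\Lt(n-1)}\Lt\DB_S)$ that lifts $u^{(h+1)(n-1)}=u^{m-1}$. By Step 1 and Lemma \ref{lem.criterion}, $x\in Q^n$.
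\end{proof}

For rational singularities we can use a single component of the divisor of $x$. The use of (F5) to construct maps into $Q$ is in the spirit of Ma's characterization of derived splinters \cite{Ma18}.

\begin{thm}\label{thm.rational}
Let $R$ be a finitely generated $\CC$-algebra, and let $Q$ have big height at most $h$, where $h\geq2$. Suppose that $D$ has rational singularities.
\begin{enumerate}
\item We have $Q^{(hn-h)}\subseteq Q^n$ for all $n\geq2$.
\item If $R$ is Gorenstein, then $Q^{(m+h-1)}\subseteq QQ^{(m)}$ for all $m\geq1$. Consequently $Q^{((h-1)(n-1)+1)}\subseteq Q^n$ for all $n\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Working locally and using Theorem \ref{thm.ascent}, we may assume that $Q$ is prime and that $R$ is a domain with rational singularities. If $\Ht Q\leq1$, then Theorem \ref{thm.DB} gives $Q^{(n)}=Q^n$ for all $n$, and both statements follow. So we may assume that $h=\Ht Q\geq2$.

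Let $0\neq x\in Q$, and let $\pi\colon Y\to X=\Spec R$ be a log resolution of $xQ$. Write $Q\cO_Y=\cO_Y(-F)$ and $\Delta=\Div_Y(x)$. Let $G\subseteq Y$ be the strict transform of a component of $V(x)$ that contains $V(Q)$. Since $h\geq2$, the divisor $G$ is not a component of $F$. For an integer $t\geq1$, put
\[
L_t=\left\lfloor\tfrac1t(\Delta-G)\right\rfloor\geq0,\qquad C_t=\RG(Y,\cO_Y(L_t)).
\]

We first construct $\psi\colon C_1\to Q$ with $\psi(1)=x$. The scheme $W=G\cap\pi^{-1}(V(Q))$ surjects onto $V(Q)$. By (F5), the quotient map factors as
\[
R=\RG(Y,\cO_Y)\to\RG(G,\cO_G)\to\RG(W,\cO_W)\to D.
\]
Hence $\RG(Y,\cO_Y(-G))\to R$ factors through $Q$. Composing with the isomorphism $x\colon\cO_Y(L_1)\to\cO_Y(-G)$ gives $\psi$.

Next we claim that
\begin{equation}\label{eq.vanishing}
R^i\pi_*\omega_Y(-L_t)=0\quad\text{for all }i>0.
\end{equation}
Indeed, $-L_t$ is $\mathbb{Q}$-linearly equivalent to $\frac1t\Delta-L_t$. This divisor has simple normal crossing support. Its coefficient along $G$ lies in $(0,1]$, and its other coefficients lie in $[0,1)$. If the coefficient along $G$ is less than $1$, then \eqref{eq.vanishing} is Kawamata--Viehweg vanishing for birational morphisms \cite[Corollary 2.68]{KM}. If it equals $1$, apply the same theorem, on $Y\to X$ and on $G\to\pi(G)$, to the outer terms of
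\[
0\to\omega_Y(-L_t-G)\to\omega_Y(-L_t)\to\omega_G\otimes\cO_Y(-L_t-G)\to0 .
\]
By duality, $\RHom_R(C_t,\omega_R)=\Gamma(Y,\omega_Y(-L_t))$ is concentrated in degree zero. Hence $H^i_P(C_t)=0$ for $i<\Ht P$ and all $P$.

(1) Let $t=n-1$ and $x\in Q^{(ht)}$. Over $\Spec R_Q$ we have $\Delta\geq htF$. As $G$ is not a component of $F$, it follows that $L_t\geq hF$ there. By Lemma \ref{lem.Skoda}, twisted by $\cO_Y(L_t)$, the image of $1$ in $H^0(D\Lt C_t)$ vanishes after localizing at $Q$. By Lemma \ref{lem.Ass} it is zero. So $1$ lifts to some $\sigma\in H^0(Q\Lt C_t)$. Since $tL_t\leq L_1$, multiplication gives a map $C_t^{\Lt t}\to C_1$. It carries $\sigma^{\otimes t}$ to a lift of $1$ in $H^0(Q^{\Lt t}\Lt C_1)$. By Lemma \ref{lem.criterion}, $x=\psi(1)\in Q^n$.

(2) Let $x\in Q^{(m+h-1)}$. Since $R$ is Gorenstein, \eqref{eq.vanishing} shows that $\RHom_R(C_1,R)$ is the module
\[
I=\Gamma(Y,\cO_Y(K_{Y/X}-L_1)).
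\]
Evaluation at $1$ is the inclusion $I\subseteq R$. Since $Q$ has finite projective dimension,
\[
\Hom_{D(R)}(C_1,Q)=H^0\bigl(\RHom_R(C_1,R)\Lt Q\bigr)=I\otimes_RQ .
\]
Therefore $x=\psi(1)\in IQ$. The valuation $\ord_Q$ is given by a prime divisor $E\neq G$ on $Y$. The coefficient of $E$ is $h-1$ in $K_{Y/X}$ and at least $m+h-1$ in $L_1$. Thus $I\subseteq Q^{(m)}$. The last assertion follows by induction on $n$.
\end{proof}

\subsection{Positive characteristic}

Here we adapt the lifting method of \cite{GMS}. For the deformation of $F$-purity in $\mathbb{Q}$-Gorenstein rings, which is related to the principal case of part (2) below, see \cite{PoSi}. We use the theorem of Peskine and Szpiro \cite{PS} that Frobenius preserves finite free resolutions. It implies that $R/Q^{[q]}$ and $D$ have the same depth at every prime.

\begin{thm}\label{thm.charp}
Let $R$ be $F$-finite, let $Q$ have big height at most $h$, and suppose that $D$ is $F$-pure.
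\begin{enumerate}
\item If $R$ is Cohen--Macaulay with canonical module $\omega$, then $Q^{(hn-h+1)}\omega\subseteq Q^n\omega$ for all $n\geq1$.
\item If $R$ is normal and $\mathbb{Q}$-Gorenstein of index prime to $p$, and $D$ is normal, then $Q^{(hn-h+1)}\subseteq Q^n$ for all $n\geq1$. If moreover $D$ is strongly $F$-regular and $h\geq2$, then $Q^{((h-1)(n-1)+1)}\subseteq Q^n$ for all $n\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $R$ is local.

(1) We use induction on $n$, the case $n=1$ being clear. Let $n\geq2$, $x\in Q^{(hn-h+1)}$, and $w\in\omega$. For $q=p^e\gg0$ we have $(hn-h+1)\lfloor\frac{q-1}{n-1}\rfloor>h(q-1)$. Checking at the minimal primes of $Q$, we get $x^{\lfloor(q-1)/(n-1)\rfloor}\in Q^{[q]}$. Hence $x^q\in Q\,(Q^{n-1})^{[q]}$.

Since $\omega$ is maximal Cohen--Macaulay, $\Tor_i(D,\omega)=0$ for $i>0$. So $Q\omega$ has a finite resolution by direct sums of copies of $\omega$, and therefore $\Ext^1_R(F^e_*R,Q\omega)=0$. It follows that the composition
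\[
F^e_*R\to F^e_*D\to D\xrightarrow{\ w\ }\omega/Q\omega,
\]
whose middle map is a Frobenius splitting, lifts to some $\psi\colon F^e_*R\to\omega$. Then $\psi(F^e_*Q)\subseteq Q\omega$, so $x\psi(F^e_*1)=\psi(F^e_*x^q)\in Q^n\omega$. Finally, $w-\psi(F^e_*1)\in Q\omega$, and $xQ\omega\subseteq Q^n\omega$ by induction.

(2) Let $e$ be such that $(p^e-1)K_R$ is Cartier, so that $H=\Hom_R(F^e_*R,R)\cong F^e_*R$. We claim that
\begin{equation}\label{eq.lift}
H/QH\to\Hom_R(F^e_*R,D)
\end{equation}
is bijective. Its source $F^e_*(R/Q^{[q]})$ satisfies $(S_2)$ over $D$, and its target is torsion-free. So it is enough to check the claim at primes $P$ with $\dim D_P\leq1$. There $D_P$ is regular, hence so is $R_P$, and $F^e_*R_P$ is free. This proves the claim.

Let $m\geq1$. Take $x\in Q^{(m+h)}$ and $d=1$ in the $F$-pure case. Take $x\in Q^{(m+h-1)}$ and $d$ as in Lemma \ref{lem.numerics}(3) in the strongly $F$-regular case. For large $e$ as above, there is a map $F^e_*D\to D$ sending $F^e_*d$ to $1$. By the surjectivity of \eqref{eq.lift} it lifts to some $\varphi\in H$. By the injectivity, $\varphi(F^e_*g\cdot-)\in QH$ for every $g\in Q$.

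Let $t$ be as in Lemma \ref{lem.numerics}. Part (1) of that lemma, applied at the minimal primes of $Q$, shows that every element of $H$ maps $F^e_*Q^{(t)}$ into $Q^{(m)}$. As $dx^q\in QQ^{(t)}$, we obtain $x\varphi(F^e_*d)\in QQ^{(m)}$. The element $\varphi(F^e_*d)$ is a unit, so $x\in QQ^{(m)}$. Both containments now follow by induction on $n$.
\end{proof}

\section{Ideals of infinite projective dimension}

Let $k$ be an $F$-finite field of characteristic $p$ and let $S=k[z_1,\dots,z_s]$. Let $R=S/\fa$, where $\fa$ is radical and all of its minimal primes have height $r$. The Jacobian ideal $J\subseteq R$ is generated by the $r\times r$ minors of the Jacobian matrices of sequences $f_1,\dots,f_r\in\fa$.

In each step of the induction in \cite{GMS}, one factor of $J$ is spent on lifting a splitting, and another on the failure of flatness of Frobenius. We avoid lifting altogether by using an element of $R^{1/q}\otimes_RR^{1/q}$ that is killed by the ideal of the diagonal. The idea that Jacobian elements give compatibility with a diagonal appears in work of Takagi \cite{Tak} and Smolkin \cite{Smo}. Our element is built from the classical Bezoutian.

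Fix $q=p^e$ with $e\geq 1$, and $f_1,\dots,f_r\in\fa$. After reordering the variables, a generator of $J$ has the form $c=\det(\partial f_j/\partial z_i)_{i,j\leq r}$. Adjoin a $p$-basis of $k$ to obtain a $p$-basis $z_1,\dots,z_N$ of $S$. Then $S^{1/q}$ is free over $S$ on the monomials $z^{\alpha/q}$ with $0\leq\alpha_i<q$. Let $\Phi\colon S^{1/q}\to S$ be the coefficient of $(z_1\cdots z_N)^{(q-1)/q}$.

Put $f=f_1\cdots f_r$. Since $\Ass(S/\fa^{[q]})=\Ass(S/\fa)$, the pigeonhole principle gives $f^{q-1}\fa\subseteq\fa^{r(q-1)+1}\subseteq\fa^{[q]}$. So $\Phi(f^{(q-1)/q}\cdot-)$ induces an $R$-linear map $\Psi\colon R^{1/q}\to R$.

\begin{lemma}\label{lem.central}
There is an element $\varepsilon=\sum a_i\otimes b_i\in R^{1/q}\otimes_RR^{1/q}$ such that
\[
(v\otimes1)\varepsilon=(1\otimes v)\varepsilon\ \text{ for all }v\in R^{1/q},\qquad\text{and}\qquad\sum\Psi(a_i)b_i=c .
\]
\end{lemma}

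\begin{proof}
Regard $\Lambda=S^{1/q}\otimes_SS^{1/q}$ as an algebra over its right factor, and put $y_i=z_i^{1/q}\otimes1-1\otimes z_i^{1/q}$. Then $\Lambda=S^{1/q}[y_1,\dots,y_N]/(y_1^q,\dots,y_N^q)$, and the $y_i$ generate the ideal of the diagonal. The map $\Phi\otimes1\colon\Lambda\to S^{1/q}$ takes the coefficient of $(y_1\cdots y_N)^{q-1}$.

Set $g_j=f_j^{1/q}\otimes1-1\otimes f_j^{1/q}$ for $j\leq r$, and $g_j=y_j$ for $j>r$. Write $g_j=\sum_i\beta_{ji}y_i$ with $\beta_{ji}\in\Lambda$, taking $\beta_{ji}=\delta_{ji}$ for $j>r$. For $i,j\leq r$ we have $\beta_{ji}\equiv(\partial f_j/\partial z_i)^{1/q}$ modulo $(y_1,\dots,y_N)$. So $B=\det(\beta_{ji})$ satisfies $B^q=c$. Define
\[
\widetilde\varepsilon=B\prod_{j>r}y_j^{q-1},
\]
and let $\varepsilon$ be its image in $R^{1/q}\otimes_RR^{1/q}$. By Cramer's rule, $By_i\in(g_1,\dots,g_N)$ for all $i$. Since $y_j^q=0$, it follows that $y_i\widetilde\varepsilon\in(g_1,\dots,g_r)$. The elements $g_1,\dots,g_r$ vanish in $R^{1/q}\otimes_RR^{1/q}$, which proves the first property.

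For the second we use the following known identity (compare \cite{Gly}):
\begin{equation}\label{eq.Glynn}
\prod_{j=1}^N\Bigl(\sum_i\beta_{ji}y_i\Bigr)^{q-1}=\det(\beta_{ji})^{q-1}(y_1\cdots y_N)^{q-1}.
\end{equation}
To see it, note that $\mathrm{GL}_N$ acts on $\overline{\mathbb{F}}_p[y]/(y_1^q,\dots,y_N^q)$, and hence on the one-dimensional socle through a character. Diagonal matrices show that this character is $\det^{q-1}$. By density, \eqref{eq.Glynn} holds for a matrix of indeterminates, and so it holds in $\Lambda$.

Now $\sum\Psi(a_i)b_i$ is the image in $R^{1/q}$ of $(\Phi\otimes1)\bigl((f^{(q-1)/q}\otimes1)\widetilde\varepsilon\bigr)$. Modulo $1\otimes\fa^{1/q}$ we have $f_j^{1/q}\otimes1\equiv g_j$. Thus, by \eqref{eq.Glynn},
\[
(f^{(q-1)/q}\otimes1)\widetilde\varepsilon\equiv B\prod_{j=1}^Ng_j^{q-1}=B^q(y_1\cdots y_N)^{q-1}=c\,(y_1\cdots y_N)^{q-1}.
\]
Applying $\Phi\otimes1$ gives $c$.
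\end{proof}

\begin{thm}\label{thm.Jacobian}
Let $Q\subseteq R$ be an ideal of big height at most $h$, and let $m,n\geq1$.
\begin{enumerate}
\item If $R/Q$ is $F$-pure, then $JQ^{(m+h)}\subseteq QQ^{(m)}$, and $J^{n-1}Q^{(hn-h+1)}\subseteq Q^n$.
\item If $R/Q$ is strongly $F$-regular and $h\geq2$, then $JQ^{(m+h-1)}\subseteq QQ^{(m)}$, and $J^{n-1}Q^{((h-1)(n-1)+1)}\subseteq Q^n$.
\end{enumerate}
\end{thm}

\begin{proof}
In each part the second containment follows from the first by induction on $n$. Put $M=Q^{(m)}$, and let $c$ be a generator of $J$ as above. In case (1), take $x\in Q^{(m+h)}$ and $d=1$. In case (2), take $x\in Q^{(m+h-1)}$ and $d$ as in Lemma \ref{lem.numerics}(3). Choose $q>m$ and an $R$-linear map $\phi\colon R^{1/q}\to R/Q$ with $\phi(Q^{1/q})=0$ and $\phi(d^{1/q})=1$. With $t=(m+h-1)q-h+1$, Lemma \ref{lem.numerics} gives
\begin{equation}\label{eq.factor}
d^{1/q}x\in Q^{1/q}\,(Q^{(t)})^{1/q}.
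\end{equation}

Consider the ideal $M'=\{a\in R^{1/q}:\Psi(aR^{1/q})\subseteq M\}$ of $R^{1/q}$, which contains $M$. We claim that $(Q^{(t)})^{1/q}\subseteq M'$. This can be checked at a minimal prime $P$ of $Q$. Let $\widetilde P\subseteq S$ be the preimage of $P$. It has height at most $r+h$, so $\widetilde PS_{\widetilde P}$ is generated by $r+h$ elements. Since $f\in\widetilde P^r$, Lemma \ref{lem.numerics}(1) shows that in $S_{\widetilde P}$,
\[
f^{q-1}\widetilde P^{\,t}\subseteq\widetilde P^{\,(m+r+h-1)q-(r+h)+1}\subseteq(\widetilde P^m)^{[q]}.
\]
Thus $\Psi$ maps $(P^tR_P)^{1/q}$ into $P^mR_P$, which proves the claim.

Using the element of Lemma \ref{lem.central}, define
\[
\lambda\colon M'\to M\otimes_RR^{1/q},\qquad\lambda(a)=\sum\Psi(aa_i)\otimes b_i .
\]
By the first property of $\varepsilon$, the map $\lambda$ is $R^{1/q}$-linear. By the second, $\lambda(x)=x\otimes c=cx\otimes1$, because $x\in M$. Applying $\lambda$ to \eqref{eq.factor}, we get
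\[
cx\otimes d^{1/q}\in Q^{1/q}\cdot(M\otimes_RR^{1/q}).
\]
The map $1\otimes\phi$ kills the right side. It sends the left side to the class of $cx$ in $M\otimes_RR/Q=M/QM$. Hence $cx\in QM$.
\end{proof}

\section{Examples}

We begin with two familiar families, which show that the exponents in Theorem \ref{A} cannot be lowered in general.

\begin{example}
Fix $h$ and $n\geq2$. Let $Q\subseteq\CC[x_1,\dots,x_s]$ be the intersection of all ideals generated by $h$ of the variables, a star configuration as in \cite{BoH}. The quotient is a Stanley--Reisner ring, so it has dense $F$-pure type and is Du Bois. The ideal $Q$ is generated in degree $s-h+1$, and $(x_1\cdots x_s)^{n-1}\in Q^{(hn-h)}$. For $s>n(h-1)$, this element has degree less than $n(s-h+1)$, so it is not in $Q^n$. Thus Theorem \ref{A}(1) is sharp for all $h$ and $n$.

Now let $Q$ be generated by the submaximal minors of a generic symmetric $s\times s$ matrix. It has height $3$, and its quotient has rational singularities. The determinant lies in $Q^{(2)}$, so its $(n-1)$-st power lies in $Q^{(2n-2)}$. For $s>n$ this power is not in $Q^n$, again by degree. Thus Theorem \ref{A}(3) is sharp for $h=3$. It is trivially sharp for $h=2$.
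\end{example}

The next example lies outside the scope of \cite{GH,GMS}, even though the ambient ring is regular.

\begin{example}\label{ex.cones}
Let $V\subseteq\mathbb{P}^N_\CC$ be a smooth, projectively normal variety of positive dimension and codimension $h$, with $H^i(V,\cO_V(j))=0$ for all $i,j>0$. Every smooth projective variety of positive dimension has such an embedding. Let $Q$ be the ideal of $V$. The cone over $V$ is Du Bois \cite[Theorem 4.4]{Ma15}, so $Q^{(hn-h+1)}\subseteq Q^n$ for all $n$. If also $H^i(V,\cO_V)=0$ for all $i>0$, then the cone has rational singularities, and \eqref{eq.strong} holds when $h\geq2$.

When $K_V$ is ample, the reductions of $V$ modulo $p\gg0$ are not Frobenius split, so the cone does not have dense $F$-pure type. For instance, a fake projective plane gives a cone with rational singularities that is not of dense $F$-pure type.
\end{example}

A variant of \cite[Example 6.1]{GMS} shows that the power of $J$ in Theorem \ref{D} is optimal.

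\begin{example}
Fix $h\geq1$ and $n\geq2$. For $\ell\geq2$, let
\[
R=k[x,y,z,w_1,\dots,w_{h-1}]/(xy-z^\ell),\qquad Q=(x,z,w_1,\dots,w_{h-1}).
\]
Then $Q$ is a prime of height $h$, and $R/Q=k[y]$ is regular. We have $x\in J$ and $x\in Q^{(\ell)}$. Setting all variables other than $x$ equal to zero shows that $x^{n-1}\notin Q^n$. So $J^{n-2}Q^{(\ell)}\not\subseteq Q^n$, and $\ell$ can be taken as large as we like.
\end{example}

Our methods leave the following cases open.

\begin{question}
Let $Q\subseteq R$ be an ideal of finite projective dimension and big height $h$.
\begin{enumerate}
\item In characteristic $p$, does \eqref{eq.Harbourne} hold for arbitrary $R$ when $R/Q$ is $F$-pure? Does it hold when $R/Q$ is only $F$-injective?
\item Does Theorem \ref{A}\textup{(3)} hold when $R$ is not Gorenstein?
\end{enumerate}
\end{question}

\end{document}
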